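\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ub}{\overline{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{remark}[thm]{REMARK}
\newtheorem{lemma}[thm]{LEMMA}
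\newtheorem{definition}[thm]{DEFINITION}
\newtheorem{proposition}[thm]{PROPOSITION}
\numberwithin{equation}{section}

\title[Exact controllability of the Vlasov-Navier-Stokes system]{Exact controllability of the Vlasov-Navier-Stokes system between arbitrary smooth states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Vlasov-Navier-Stokes system on the torus, in any dimension $d\geq2$, can be steered exactly from any smooth state to any other, in any positive time, by a smooth source of particles located in an arbitrary open set. The distribution function stays non-negative if its initial and final values are. Although the fluid is viscous, its final velocity need not lie on a free trajectory, nor be analytic anywhere. The proof uses beams of fast particles to excite short oscillations of the fluid, whose Reynolds stress acts on the whole torus, together with a Schauder fixed-point argument.
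\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Vlasov-Navier-Stokes system is a standard model for thin sprays, in which a kinetic equation for the droplets is coupled by friction to a viscous incompressible fluid. We ask which states can be reached if one may only inject and remove particles in a small region.

Let $d\geq2$, $\T^d:=\R^d/\Z^d$, $T>0$, and let $\omega\subset\T^d$ be open. The control system is
\begin{equation}\label{eq:VNS}
\left\{\begin{array}{ll}
\partial_t f+v\cdot\nabla_x f+\div_v[(u-v)f]=1_\omega(x)G, & \text{in }(0,T)\times\T^d\times\R^d,\\
\partial_t u+u\cdot\nabla u-\Delta u+\nabla p=j_f-\rho_f u, & \text{in }(0,T)\times\T^d,\\
\div u=0, & \text{in }(0,T)\times\T^d,\\
(f,u)|_{t=0}=(f_0,u_0),&
\end{array}\right.
\end{equation}
where $j_f:=\int_{\R^d}vf\ud v$ and $\rho_f:=\int_{\R^d}f\ud v$. We call $j_f-\rho_fu$ the \emph{drag} of $f$.

\subsection{Main results}

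\subsubsection{Strong solutions}
We fix $\gamma>d$ and write $\jv:=(1+|v|^2)^{1/2}$ and $Q_T:=[0,T]\times\T^d\times\R^d$.

\begin{definition}\label{def:strong}
A \emph{strong solution} of \eqref{eq:VNS} is a pair $(f,u)$ with
\[
f\in\C^1(Q_T),\qquad \jv^{\gamma+2}f\in L^\infty(Q_T),\qquad u\in\C^0([0,T];\C^1(\T^d))\cap L^2(0,T;H^2(\T^d)),
\]
which takes the initial data and satisfies the Vlasov equation pointwise and the fluid equations in the sense of distributions.
\end{definition}

Let $\Sch$ be the space of smooth functions on $\T^d\times\R^d$ whose derivatives of all orders decay faster than any power of $\jv$. A \emph{smooth state} is a pair $(f,u)\in\Sch\times\C^\infty(\T^d;\R^d)$ with $\div u=0$.

\subsubsection{The controllability problem}
Given a target $(f_1,u_1)$, we look for $G$ such that
\begin{equation}\label{eq:target}
f|_{t=T}=f_1,\qquad u|_{t=T}=u_1 .
\end{equation}
Moyano \cite[Theorem 1.3]{Moyano} solved this problem when $d=2$, the target is $(0,0)$, the data are small, $T$ is large and $\omega$ contains a closed straight line. His distribution function changes sign. We remove all of these restrictions.

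\begin{thm}\label{thm:smooth}
Let $d\geq2$ and $T>0$, and let $\omega\subset\T^d$ be any non-empty open set. For all smooth states $(f_0,u_0)$ and $(f_1,u_1)$ there is a control $G\in\C^\infty([0,T];\Sch)$, vanishing for $x$ outside a compact subset of $\omega$, for which \eqref{eq:VNS} has a unique strong solution. This solution satisfies \eqref{eq:target} and
\[
f\in\C^\infty([0,T];\Sch),\qquad u\in\C^\infty([0,T]\times\T^d;\R^d).
\]
If $f_0\geq0$ and $f_1\geq0$, then $f\geq0$.
\end{thm}

The initial state may be less regular. The next statement covers all the initial data considered in \cite{Moyano}.

\begin{thm}\label{thm:rough}
Let $d$, $T$, $\omega$ and $(f_1,u_1)$ be as in Theorem \ref{thm:smooth}. Let $u_0\in\C^1(\T^d;\R^d)$ be divergence-free, and let $f_0\in\C^1(\T^d\times\R^d)$ satisfy
\begin{equation}\label{eq:f0}
\sup_{x,v}\left(\jv^{\gamma+2}|f_0|+\jv^{\gamma}|\nabla_{x,v}f_0|\right)<\infty .
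\end{equation}
There is a control $G\in\C^0(Q_T)$, vanishing for $x$ outside a compact subset of $\omega$, for which \eqref{eq:VNS} has a unique strong solution. This solution satisfies \eqref{eq:target}. If $f_0\geq0$ and $f_1\geq0$, then $f\geq0$.
\end{thm}

\begin{remark}
These results go beyond controllability to trajectories, the usual goal for a viscous fluid. For instance, one can go from $(0,0)$ to $(0,u_1)$ with $u_1$ smooth and nowhere analytic. No force supported in $\omega$ can do this for the Navier-Stokes equations alone, unless $\omega$ is dense (see Section \ref{sec:comments}).
\end{remark}

\subsection{Previous work}

\subsubsection{Control of kinetic equations}
Glass \cite{Glass} controlled the Vlasov-Poisson system by combining Coron's return method \cite{Coron} with a fixed-point argument in which particles are absorbed in $\omega$. Glass and Han-Kwan extended this scheme to external forces \cite{GHK1} and to the Vlasov-Maxwell system \cite{GHK2}. Moyano applied it to the Vlasov-Stokes system with small data \cite{MoyanoVS}, where the fluid velocity is not a state variable, and then to \eqref{eq:VNS} in \cite{Moyano}. To our knowledge the latter is the only earlier controllability theorem for \eqref{eq:VNS} in the literature. We keep this general scheme. We also keep two ideas of \cite{Moyano}: the fluid is driven through the drag, and the particles are swept into $\omega$ by a spatially constant flow.

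For the uncontrolled system, see \cite{BDGM} on weak solutions, \cite{HMMM} on uniqueness in dimension two, and \cite{GHM,HMM} on stability and large-time behaviour.

\subsubsection{Control of viscous fluids}
Global controllability to trajectories of the Navier-Stokes equations by a localised force is due to Coron and Fursikov \cite{CF} on closed surfaces and to Fursikov and Imanuvilov \cite{FI} on the torus. Recent preprints treat no-slip walls \cite{HLZ} and scalar controls \cite{HLZZ}. The reachable states of locally controlled parabolic equations are described in \cite{ETS}, and null-controllability of linear parabolic-transport systems is studied in \cite{BKL}.

We use none of these theorems, but we borrow several ideas. Generating missing directions through the convection term goes back to Agrachev and Sarychev \cite{AS}; see also Shirikyan \cite{Shi}. Writing a stress as a sum of squared amplitudes of fast waves comes from Nash \cite{Nash} and De Lellis and Sz\'ekelyhidi \cite{DLS}. In \cite{HLZZ} such waves are used, on shorter and shorter intervals, to reach a free trajectory. Alternating control and dissipation on dyadic intervals is the method of Lebeau and Robbiano \cite{LR}.

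\subsubsection{Obstructions to controllability}
The following discussion is only motivation. There are three difficulties.
\begin{description}
\item[Trapped particles] Slow particles, and fast ones in certain rational directions, may never meet $\omega$.
\item[Smoothing] To reach a general $u_1$, one must exert a force on the whole torus at times arbitrarily close to $T$. The particles that exert it have to be back in $\omega$ before time $T$, so they must be very fast.
\item[Missing forces] A fast beam exerts a force which is parallel to the beam and constant along it. If $\omega$ is small, some strips avoid $\omega$, and a shear force along such a strip cannot be produced in this way. It has to come from the quadratic term. A correction of size $\mu$ then needs an amplitude $\sqrt\mu$, and the errors linear in this amplitude are much larger than $\mu$. One of them is the friction of the beams, which is unavoidable when $f\geq0$.
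\end{description}

\subsubsection{Strategy of the proof}
\begin{description}
\item[Step 1] We choose a field $\ub$ joining $u_0$ to $u_1$ which drives every particle through $\omega$. For any $u$ close to $\ub$, the Vlasov equation can then be steered from $f_0$ to $f_1$. The field $\ub$ solves the fluid equation only up to a residual, which vanishes to infinite order at $t=T$.
\item[Step 2] With finitely many non-negative beams we build a \emph{burst}, that is, a short high-frequency oscillation of the fluid whose Reynolds stress cancels a prescribed velocity error.
\item[Step 3] Near $T$ we remove the linear errors of each burst to infinite order. Their high frequencies are dissipated after the burst. Their low frequencies are compensated before it, by solving the linearised equation backwards.
\item[Step 4] We place bursts at times $t_n\uparrow T$ and close the construction by a fixed-point argument. The amplitudes decay faster than any power of $T-t_n$, while frequencies and speeds grow polynomially. The solution is therefore smooth up to time $T$.
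\end{description}

\subsubsection{Outline of the paper}
Section \ref{sec:char} concerns the characteristics. Sections \ref{sec:ref} to \ref{sec:fixed} carry out the four steps. Sections \ref{sec:control} and \ref{sec:unique} complete the proofs of both theorems, and Section \ref{sec:comments} contains comments. Appendix \ref{app} recalls an estimate for the Stokes semigroup.

\subsubsection{Notation and functional framework}
We write $|\cdot|_a$ for the norm of $\C^a(\T^d)$, a H\"older norm if $a$ is not an integer. Fourier series are indexed by $\Gamma:=2\pi\Z^d$. The Leray projector is $\PP$; it acts as the identity on constants and satisfies $|\PP F|_k\leq C|F|_{k+1}$. A function $\nu(h)\geq0$ is \emph{flat} if $\nu(h)=O(h^N)$ as $h\to0$, for every $N$.

Up to the end of Section \ref{sec:control}, the data are those of Theorem \ref{thm:rough}. We fix $\sigma\in\C_c^\infty(\omega)$ with $\sigma\geq0$ and $\int\sigma=1$, and a vector $\be_*\in\R^d$ with rationally independent coordinates. Constants may depend on $d$, $T$, $\omega$, the data and the objects fixed along the way. They never depend on the parameters $h$, $\mu$, $Y$, $n$ introduced below.

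\section{Estimates on the characteristics}\label{sec:char}

For $u\in L^1(0,T;\C^1)$, set
\[
\Tr_uf:=\partial_tf+v\cdot\nabla_xf+\div_v[(u-v)f]=\left(\partial_t+v\cdot\nabla_x+(u-v)\cdot\nabla_v-d\right)f .
\]
The characteristics $(X,V)(\tau)=(X,V)(\tau,t,x,v)$ solve $\dot X=V$, $\dot V=u(\tau,X)-V$, and equal $(x,v)$ at $\tau=t$. Thus
\begin{equation}\label{eq:char}
\begin{aligned}
X(\tau)&=x+(1-e^{t-\tau})v+\int_t^\tau(1-e^{\tau'-\tau})\,u(\tau',X(\tau'))\ud\tau',\\
V(\tau)&=e^{t-\tau}v+\int_t^\tau e^{\tau'-\tau}\,u(\tau',X(\tau'))\ud\tau'.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:char}
The following bounds are uniform in $(\tau,t,x,v)$.
\begin{enumerate}
\item[(a)] If $u$ is bounded in $L^1(0,T;\C^k)$, $k\geq1$, then $C^{-1}\jv\leq\langle V\rangle\leq C\jv$, and the $(x,v)$-derivatives of $(X,V)$ of orders $1$ to $k$ are bounded.
\item[(b)] If $u$ is bounded in $L^1(0,T;\C^1)$, its characteristics differ from those of another field $u'$ by at most $C\big|\int_t^\tau|u-u'|_0\big|$.
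\item[(c)] If $u$ and $z$ are bounded in $L^1(0,T;\C^2)$, the characteristics of $u+\vartheta z$, $\vartheta\in[0,1]$, satisfy $|\partial_\vartheta^k(X,V)|\leq C\big|\int_t^\tau|z|_1\big|^k$ for $k=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $\langle V\rangle$ is read off \eqref{eq:char}. For the others, differentiate or subtract the identities \eqref{eq:char} and apply Gronwall's lemma. The term linear in $v$ contributes at most a bounded constant, which gives the uniformity in $v$.
\end{proof}

\section{Construction of a reference trajectory}\label{sec:ref}

The solutions of $\Tr_uf=0$ with initial value $f_0$ and with final value $f_1$ are, respectively,
\[
f_0^u:=e^{dt}f_0((X,V)(0,t,x,v)),\qquad f_1^u:=e^{-d(T-t)}f_1((X,V)(T,t,x,v)).
\]
Fix $\chi\in\C_c^\infty(T/3,2T/3)$ with $\chi\geq0$ and $\int\chi=3$.

\begin{proposition}\label{prop:ref}
There is a divergence-free field $\ub\in\C^0([0,T];\C^1)$, smooth for $t>0$, with the following properties.
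\begin{enumerate}
\item[(a)] $\ub(0)=u_0$, $\ub(T)=u_1$, $(\partial_t-\Delta)\ub$ is bounded, and $|\ub(t)|_2\leq Ct^{-1/2}$.
\item[(b)] Every characteristic of $\ub$ satisfies $\int_0^T\chi(\tau)\sigma(X(\tau))\ud\tau\geq2$.
\item[(c)] All derivatives of
\[
\mathcal R:=\PP\Big(\partial_t\ub-\Delta\ub+\ub\cdot\nabla\ub-\int_{\R^d}(v-\ub)f_1^{\ub}\ud v\Big)
\]
vanish at $t=T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near $t=0$ we take $\ub=e^{t\Delta}u_0$.

On $[T/3,2T/3]$ we take $\ub=2Me^{-2t}\be_*$, with $M$ large. There every characteristic has the form $X(t)=a+e^{-t}b+Me^{-2t}\be_*$ with $a,b\in\R^d$. Setting $r=e^{-t}$, we find
\[
\int\chi(t)\sigma(X(t))\ud t=3+\sum_{k\in\Gamma\setminus\{0\}}\hat\sigma(k)e^{\ii k\cdot a}\int\frac{\chi(-\log r)}{r}\,e^{\ii(r\,k\cdot b+Mr^2\,k\cdot\be_*)}\ud r .
\]
The second derivative of the phase is $2Mk\cdot\be_*\neq0$. By van der Corput's lemma \cite[Chapter VIII]{Stein}, each integral is at most $C\min(1,|Mk\cdot\be_*|^{-1/2})$ in modulus, whatever $b$ is. Since $\hat\sigma$ is summable, the sum tends to $0$ as $M\to\infty$, uniformly in $(a,b)$. This gives (b).

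Near $t=T$ we prescribe the Taylor series of $\ub$, starting from $\ub(T)=u_1$. By the equation $\Tr_{\ub}f_1^{\ub}=0$, the function $\partial_t^lf_1^{\ub}(T)\in\Sch$ is determined by $f_1$ and by $\partial_t^j\ub(T)$ for $j<l$. Hence the condition $\partial_t^l\mathcal R(T)=0$ defines $\partial_t^{l+1}\ub(T)$ recursively, as a smooth divergence-free field. Borel's lemma provides a divergence-free field with these derivatives. We join the three pieces by cut-offs in time.
\end{proof}

By Lemma \ref{lem:char}(b), there is a ball $\mathcal U$ of $L^1(0,T;\C^1)$ centred at $\ub$ such that $\int_0^T\chi\,\sigma(X)\geq1$ for every characteristic of every $u\in\mathcal U$. Let $\kappa\in\C^\infty(\R;[0,1])$ satisfy $\kappa(0)=1$ and $\kappa=0$ on $[1,\infty)$. For $u\in\mathcal U$, define
\begin{equation}\label{eq:fu}
f^u:=\kappa(\Theta)f_0^u+(1-\kappa(\Theta))f_1^u,\qquad \Theta(t,x,v):=\int_0^t\chi(\tau)\sigma(X(\tau,t,x,v))\ud\tau .
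\end{equation}
Then $f^u(0)=f_0$, $f^u=f_1^u$ for $t\geq2T/3$, and
\begin{equation}\label{eq:Gu}
\Tr_uf^u=\chi(t)\sigma(x)\kappa'(\Theta)(f_0^u-f_1^u).
\end{equation}
Moreover $f^u\geq0$ if $f_0,f_1\geq0$. Let $m^u=(j^u,\rho^u)$ be the moments $(j_{f^u},\rho_{f^u})$, and let
\[
D(u):=j^u-\rho^uu .
\]
By \eqref{eq:f0} and Lemma \ref{lem:char}, the map $u\mapsto m^u$ is continuous from $\mathcal U$ to $\C^0([0,T]\times\T^d)$, and
\begin{equation}\label{eq:moments}
|j^u(t)|_0+|\rho^u(t)|_1\leq C\qquad(u\in\mathcal U,\ t\in[0,T]).
\end{equation}

For $t\geq2T/3$, $m^u(t)$ consists of the moments of $f_1^u(t)$, and depends only on $u|_{[t,T]}$. The derivative of $f_1^u$ at $\ub$ in the direction $z$ is
\begin{equation}\label{eq:deltaf}
\int_t^Te^{-d(\tau-t)}\,(z\cdot\nabla_vf_1^{\ub})(\tau,X(\tau),V(\tau))\ud\tau,
\end{equation}
with the characteristics of $\ub$. Let $m'z=(j'z,\rho'z)$ be its moments. Since $f_1\in\Sch$, Lemma \ref{lem:char}(b),(c) gives, for $t\geq2T/3$,
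\begin{equation}\label{eq:taylor}
|m^{\ub+z+y}(t)-m^{\ub}(t)-m'z(t)|_0\leq C\int_t^T|y|_0+C\Big(\int_t^T|z|_1\Big)^2,
\end{equation}
provided that $\ub+z+y\in\mathcal U$ and $\int_t^T|z|_2\leq1$. We introduce the linearised operators
\[
D'z:=j'z-(\rho'z)\ub-\rho^{\ub}z,\qquad \A z:=\PP(\ub\cdot\nabla z+z\cdot\nabla\ub-D'z),\qquad \LL:=\partial_t-\Delta+\A .
\]
Note that $\A z(t)$ depends only on $z|_{[t,T]}$.

\begin{lemma}\label{lem:A}
There is $t_*\in[2T/3,T)$ such that, for all $s\in\R$ and $t\in[t_*,T]$,
\[
\|\A z(t)\|_{H^{s-1}}\leq C_s\Big(\|z(t)\|_{H^s}+\int_t^T\|z(\tau)\|_{H^s}\ud\tau\Big).
\]
\end{lemma}

\begin{proof}
The terms that are local in time have smooth coefficients and order at most one. By \eqref{eq:deltaf}, the remaining term has the form
\[
\PP\int_t^T\!\!\int_{\R^d}k(\tau,t,x,v)\,z(\tau,X(\tau,t,x,v))\ud v\ud\tau,
\]
where every $x$-derivative of the matrix $k$ is $O(\jv^{-d-1})$. If $T-t_*$ is small, \eqref{eq:char} gives $|\partial_xX-\mathrm{Id}|\leq1/2$ for all $v$. Then $x\mapsto X(\tau,t,x,v)$ is a diffeomorphism of $\T^d$, and its derivatives and those of its inverse are bounded uniformly in $(\tau,t,v)$. Composition with it is uniformly bounded on $H^s$: use the chain rule for integers $s\geq0$, duality for negative integers, and interpolation. It remains to integrate in $(\tau,v)$.
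\end{proof}

\section{Forcing the fluid with fast particles}\label{sec:bursts}

\subsection{Beams}
By equidistribution, $L^{-1}\int_0^L\sigma(x\pm r\be_*)\ud r\to1$ uniformly in $x$ as $L\to\infty$. So there are $L>0$ and a bounded open set $\mathcal O=-\mathcal O$ containing $\be_*$ such that
\begin{equation}\label{eq:good}
\int_0^L\sigma(x+r\be)\ud r\geq2\qquad(x\in\T^d,\ \be\in\mathcal O).
\end{equation}
Fix non-negative functions $\varphi\in\C_c^\infty(0,1)$ and $\psi\in\C_c^\infty(\{|\xi|<1\})$, both of integral one.

Let $R$ be large, $\be\in\mathcal O$, $\alpha\in\C_c^\infty((0,T);\mathbb C)$, and let $K\in\Gamma$ satisfy $K\cdot\be=0$ and $|K|\leq\sqrt R$. The associated \emph{profile} is
\[
g_*[\alpha,K,\be](t,x,v):=\alpha(t)\,e^{\ii K\cdot x}\,R^{-1-d/2}\,\psi\big((v-R\be)/\sqrt R\big).
\]
Given $u\in L^1(0,T;\C^1)$, the \emph{beam} with profile $g_*$ is
\begin{equation}\label{eq:beam}
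g(t,x,v):=\int_0^tR\sigma(X(\tau))\,\varphi\Big(\int_\tau^tR\sigma(X(\tau'))\ud\tau'\Big)\,e^{d(t-\tau)}g_*(\tau,X(\tau),V(\tau))\ud\tau .
\end{equation}
Particles are thus emitted in $\omega$, and their weight changes only when they cross $\omega$ again. The map $g_*\mapsto g$ is linear and preserves non-negativity. Let $g^{[l]}$ be given by \eqref{eq:beam} with $R^l\varphi^{(l)}$ in place of $\varphi$, so that $g^{[0]}=g$. Differentiating along characteristics, and using that $\varphi$ vanishes near $0$, we get
\begin{equation}\label{eq:beamsource}
\Tr_ug^{[l]}=\sigma(x)\,g^{[l+1]}.
\end{equation}

\begin{lemma}\label{lem:beam}
Let $I\subset[0,T]$ be an interval containing $\supp\alpha+[-L/R,L/R]$, and suppose that $|u(t)|_0\leq\sqrt R$ on $I$. If $R$ is larger than a fixed constant, the $g^{[l]}$ are supported in $\{t\in I,\ |v-R\be|\leq2\sqrt R\}$, and the drag $B(u):=\int(v-u)g\ud v$ has the following properties.
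\begin{enumerate}
\item[(a)] $B(u)=e^{\ii K\cdot x}(\alpha(t)\be+E)$, with $|E(t)|_0\leq CR^{-1/2}\langle K\rangle\|\alpha\|_{\C^1}$.
\item[(b)] If $I\subset[2T/3,T]$ and $u=\ub$, then $|E(t)|_k\leq C_kR^{-1/2}\langle K\rangle\|\alpha\|_{\C^1}$ for all $k$.
\item[(c)] If $I\subset[2T/3,T]$, then $|B(u)-B(\ub)|_0\leq CR^{-1}\|\alpha\|_{\C^0}\sup_I|u-\ub|_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the integrand of \eqref{eq:beam} is non-zero at $\tau$. Then $\tau\in\supp\alpha$ and $|V(\tau)-R\be|\leq\sqrt R$, so \eqref{eq:char} gives
\[
X(\tau+r/R)=X(\tau)+r\be+O(R^{-1/2}),\qquad 0\leq r\leq L .
\]
By \eqref{eq:good}, $\int_\tau^{\tau+L/R}R\sigma(X)\geq1$. Since $\varphi$ is supported in $(0,1)$, we must have $t-\tau\leq L/R$. Then $|v-R\be|\leq2\sqrt R$ by \eqref{eq:char}. This proves the statement on the support.

Now let $t\in\supp\alpha+[0,L/R]$. Write $\tau=t-r/R$ and $v=R\be+\sqrt R\,\xi$, with $0\leq r\leq L$ and $|\xi|\leq2$. Define $\mathsf x(r)$ and $\mathsf v(r)$ by
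\[
X(\tau)=x-r\be+\mathsf x,\qquad V(\tau)=R\be+\sqrt R\,(\xi+\mathsf v).
\]
By \eqref{eq:char}, $\mathsf x$ and $\mathsf v$ are $O(R^{-1/2})$. Since $K\cdot\be=0$,
\begin{multline*}
e^{-\ii K\cdot x}B(u)=\int_{|\xi|\leq2}\int_0^L\Big(\be+\frac{\xi}{\sqrt R}-\frac{u(t,x)}R\Big)\,\alpha\Big(t-\frac rR\Big)\,e^{dr/R}\,e^{\ii K\cdot\mathsf x}\,\psi(\xi+\mathsf v)\\
\times\sigma(x-r\be+\mathsf x)\,\varphi\Big(\int_0^r\sigma(x-r'\be+\mathsf x(r'))\ud r'\Big)\ud r\ud\xi .
\end{multline*}
If we replace $\mathsf x$, $\mathsf v$ and $1/R$ by $0$, the right-hand side becomes exactly $\alpha(t)\be$, by \eqref{eq:good} and $\int\varphi=\int\psi=1$. The mean value theorem gives (a).

In case (b), all $x$-derivatives of $\mathsf x$, $\mathsf v$ and $\ub/R$ are also $O(R^{-1/2})$, by \eqref{eq:char} and Lemma \ref{lem:char}(a). Those of $K\cdot\mathsf x$ are $O(|K|R^{-1/2})=O(1)$. So the same argument applies to the derivatives of the integrand.

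Finally, by \eqref{eq:char} and Gronwall's lemma, replacing $\ub$ by $u$ changes $\mathsf x$ and $\mathsf v$ by $O(R^{-3/2}\sup_I|u-\ub|_0)$. As $|K|\leq\sqrt R$, this gives (c).
\end{proof}

\subsection{Bursts}
To a small time step $h$ we associate a frequency, a duration and a speed:
\begin{equation}\label{eq:param}
\lambda:=\lceil h^{-d-9}\rceil,\qquad \eps:=\lambda^{-4(d+10)},\qquad R:=\eps^{-8}.
\end{equation}
In particular $\eps^{1/4}\lambda^{10}\leq h$.

\begin{proposition}\label{prop:burst}
Let $h$ be small enough, $h\leq t^0\leq T-2h$ and $0<\mu\leq h^{1/4}$. Let $Y\in\C^1(\T^d;\R^d)$ be divergence-free with $|Y|_1\leq\mu$. There exist
\begin{itemize}
\item smooth divergence-free fields $z$ and $b$, supported in time in $(t^0,t^0+\eps)$,
\item a smooth divergence-free field $q$ on $[t^0,T]$, which vanishes for $t\geq t^0+\eps$,
\item a non-negative function $g_*$, the real part of a finite sum of profiles.
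\end{itemize}
They depend continuously on $Y$ and have the following properties, for all $t$, all integers $k\geq0$ and all $s\in\R$.
\begin{enumerate}
\item[(a)] $\partial_t(z+q)=b-\PP(z\cdot\nabla z)$ for $t\geq t^0$, and $|q(t^0)-e^{h^2\Delta}Y|_1\leq Ch\mu$.
\item[(b)] One has
\begin{gather*}
|z|_0\leq C\eps^{-1/2}\sqrt\mu,\qquad |z|_k\leq C_k\eps^{-1/2}\lambda^{k+1}\sqrt\mu,\\
\|z\|_{H^s}\leq C_s\eps^{-1/2}\lambda^s\sqrt\mu,\qquad |q|_k\leq C_k\lambda^{k+4}\mu .
\end{gather*}
\item[(c)] If $|u|_0\leq\sqrt R$ on $[t^0,t^0+\eps]$, the beam $g\geq0$ with profile $g_*$ is supported in time in $(t^0,t^0+\eps)$, and its drag satisfies $|B(u)-b|_0\leq C\eps\sqrt\mu$.
\item[(d)] If moreover $t^0\geq2T/3$, then
\[
|B(u)-B(\ub)|_0\leq C\eps\sqrt\mu\sup_{[t^0,t^0+\eps]}|u-\ub|_0 .
\]
In addition $B(\ub)-b=B^{\rm sm}+B^{\rm osc}$, where both terms are supported in time in $(t^0,t^0+\eps)$ and
\[
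\|B^{\rm sm}\|_{H^s}\leq C_s\eps\sqrt\mu,\qquad\|B^{\rm osc}\|_{H^s}\leq C_s\eps\lambda^s\sqrt\mu .
\]
\end{enumerate}
\end{proposition}

We call this collection a \emph{burst} with parameters $(h,t^0,\mu,Y)$.

\begin{proof}
\textit{Step 1. The amplitudes.}
No non-zero quadratic form vanishes on $\mathcal O\cap\mathbb Q^d$. So we can fix vectors $\be_i\in\mathcal O\cap\mathbb Q^d$, $1\leq i\leq d(d+1)/2$, such that the $\be_i\otimes\be_i$ form a basis of the symmetric matrices. The $\be_i$ span $\R^d$. As $d\geq2$, we can also fix $k_i\in\Gamma\setminus\{0\}$ with $k_i\cdot\be_i=0$.

Let $\overline Y$ be the mean of $Y$, let $\Psi:=\Delta^{-1}(Y-\overline Y)$, and write
\[
\Sigma:=e^{h^2\Delta}(\nabla\Psi+\nabla\Psi^\top)=\sum_i\Sigma_i\,\be_i\otimes\be_i .
\]
Then $\div\Sigma=e^{h^2\Delta}Y-\overline Y$ and $|\Sigma_i|_k\leq C_k\mu h^{-k}$. Put $a_i:=(2C_0\mu+\Sigma_i)^{1/2}$, where $C_0$ is the constant for $k=0$. By the chain rule,
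\begin{equation}\label{eq:ai}
|a_i|_k\leq C_k\sqrt\mu\,h^{-k},\qquad\sum_{k\in\Gamma}\langle k\rangle^j|\hat a_i(k)|\leq C_j\sqrt\mu\,h^{-j-d-1}.
\end{equation}

\textit{Step 2. The oscillations.}
For $k\in\Gamma$ with $|k|\leq h^{-2}$, let $\be_{i,k}$ be the orthogonal projection of $\be_i$ on $(\lambda k_i+k)^\perp$. We have $\lambda\leq|\lambda k_i+k|\leq C\lambda$ and $|\be_{i,k}-\be_i|\leq C|k|/\lambda$, so $\be_{i,k}\in\mathcal O$. Define the divergence-free complex fields
\[
W_i:=\sum_{|k|\leq h^{-2}}\hat a_i(k)\,e^{\ii(\lambda k_i+k)\cdot x}\,\be_{i,k}=:e^{\ii\lambda k_i\cdot x}(a_i\be_i+\varrho_i).
\]
By \eqref{eq:ai}, used with $j=4$ for $|k|\leq h^{-2}$ and with $j=d+11$ for the tail,
\[
|\varrho_i|_3\leq C\sqrt\mu\,(\lambda^{-1}h^{-d-5}+h^4)\leq C\sqrt\mu\,h^4 .
\]
It follows that
\begin{equation}\label{eq:stress}
\big|\re(W_i\otimes\overline{W_i})-a_i^2\,\be_i\otimes\be_i\big|_3\leq Ch\mu .
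\end{equation}
We also have $|W_i|_0\leq C\sqrt\mu$ and $|W_i|_k\leq C_k\lambda^{k+1}\sqrt\mu$. Parseval's identity gives $\|W_i\|_{H^s}\leq C_s\lambda^s\sqrt\mu$.

Fix complex functions $\beta_i\in\C_c^\infty(1/4,3/4)$ whose real and imaginary parts together form an orthonormal family of $L^2$. Fix also a real $\beta_0\in\C_c^\infty(1/4,3/4)$ of integral one. These functions are evaluated below at $(t-t^0)/\eps$. Set
\begin{gather*}
z:=\eps^{-1/2}\re\sum_{i\geq1}\beta_iW_i,\qquad b:=\partial_tz-\eps^{-1}\beta_0\overline Y,\\
q(t):=\int_t^T\big(\PP(z\cdot\nabla z)+\eps^{-1}\beta_0\overline Y\big)\ud\tau .
\end{gather*}
The identity in (a) and the bounds (b) follow. By orthonormality, $\int z\otimes z\ud t=\sum_i\re(W_i\otimes\overline{W_i})$. Since $\sum_ia_i^2\,\be_i\otimes\be_i-\Sigma$ is constant, \eqref{eq:stress} gives, in $\C^1$,
\[
q(t^0)=\PP\div\Sigma+\overline Y+O(h\mu)=e^{h^2\Delta}Y+O(h\mu).
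\]
This proves (a).

\textit{Step 3. The particles.}
Write $\overline Y$ as a combination of the $\be_i$, with coefficients linear in $\overline Y$. Then $b$ is a finite sum
\[
b=\re\sum_\iota c_\iota\,\beta^\iota\,e^{\ii K^\iota\cdot x}\,\be^\iota,\qquad\sum_\iota|c_\iota|\leq C\eps^{-3/2}\lambda\sqrt\mu .
\]
Here each $\beta^\iota$ is $\beta_0$ or one of the $\beta_i'$, $\be^\iota\in\mathcal O$, $K^\iota\cdot\be^\iota=0$, and either $K^\iota=0$ or $\lambda\leq|K^\iota|\leq C\lambda$. Only the $c_\iota$ depend on $Y$, and they do so continuously. Fix $\beta_+\in\C_c^\infty(1/4,3/4)$ with $\beta_+\geq|\beta^\iota|$ for all $\iota$, and set
\[
g_*:=\sum_\iota\Big(\re g_*[c_\iota\beta^\iota,K^\iota,\be^\iota]+g_*[\,|c_\iota|\beta_+,0,\be^\iota]+g_*[\,|c_\iota|\beta_+,0,-\be^\iota]\Big).
\]
The second term dominates the first, so $g_*\geq0$.

We apply Lemma \ref{lem:beam} to each term, noting that $L/R<\eps/8$. The leading drags of the second and third terms cancel, and those of the first terms add up to $b$. The errors $E$ have total size at most
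\[
CR^{-1/2}\lambda\cdot\eps^{-5/2}\lambda\sqrt\mu\leq C\eps\sqrt\mu .
\]
This gives (c), and the first bound in (d) follows in the same way from Lemma \ref{lem:beam}(c). Finally, let $B^{\rm sm}$ collect the errors with $K=0$, and $B^{\rm osc}$ the others. Their bounds follow from Lemma \ref{lem:beam}(b) and from Peetre's inequality $\|e^{\ii K\cdot x}E\|_{H^s}\leq C_s\langle K\rangle^s\|E\|_{H^{|s|}}$.
\end{proof}

\section{Correction of the linear errors}\label{sec:corr}

Consider a burst with $t^0=T-2h$. The errors that are linear in its amplitude are gathered in
\begin{equation}\label{eq:F}
F:=\PP B(\ub)-b+\Delta z-\A z,\qquad t\in[t_*,T].
\end{equation}
This field vanishes for $t\geq t':=t^0+\eps$. Its size is a power of $h$ times $\sqrt\mu$. That is too large near time $T$, where $\mu$ will be smaller than any power of $h$.

\begin{proposition}\label{prop:corr}
There is a flat function $\nu$ with the following property. Let $h$ be small enough and $\ell:=h^{1/4}$. To every burst with $t^0=T-2h$ one can associate a divergence-free field $\zeta\in\C^1([0,T];\C^\infty)$, continuous with respect to $Y$ and supported in time in $(T-2\ell,T-h)$, such that
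\begin{equation}\label{eq:zeta}
\sup_{[0,T]}|\zeta|_2+\sup_{[0,t^0]}|\partial_t\zeta|_0\leq C\eps^{1/4}\sqrt\mu .
\end{equation}
Moreover $\E:=F-\LL\zeta$ vanishes for $t\geq T-h$, and
\begin{equation}\label{eq:E}
|\E(t)|_0\leq\begin{cases}C\eps^{1/4}\sqrt\mu,&t_*\leq t\leq T-\ell,\\ \nu(h)\sqrt\mu,&T-\ell\leq t\leq T.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We work on $I:=[T-2\ell,T]\subset[t_*,T]$, and time norms are taken on $I$ unless stated otherwise. By Proposition \ref{prop:burst} and Lemma \ref{lem:A}, we have $F=F^{\rm sm}+F^{\rm osc}$ with $F^{\rm sm}:=\PP B^{\rm sm}$. Both terms vanish for $t\geq t'$, and for all $s\in\R$,
\begin{equation}\label{eq:Fbounds}
\|F^{\rm sm}\|_{L^1H^s}\leq C_s\eps^{1/2}\sqrt\mu,\qquad\|F^{\rm osc}\|_{L^1H^s}\leq C_s\eps^{1/2}\lambda^{s+2}\sqrt\mu .
\end{equation}

\textit{Step 1. Solving $\LL\tilde\zeta=F$.}
Let $\Pi$ be the Fourier projector on $\{|k|\leq\ell^{-1/2}\}$. As in the Lyapunov-Perron method, we solve the heat equation forwards for high frequencies and backwards for low ones:
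\[
\mathcal G\Phi(t):=\int_{T-2\ell}^te^{(t-\tau)\Delta}(1-\Pi)\Phi(\tau)\ud\tau-\int_t^Te^{(t-\tau)\Delta}\Pi\Phi(\tau)\ud\tau .
\]
Then $(\partial_t-\Delta)\mathcal G\Phi=\Phi$. On the range of $\Pi$, the backward propagator has norm at most $e^2$. Hence, for $s\in\R$ and $\vartheta\in\{1,3/2\}$,
\begin{equation}\label{eq:G}
\|\mathcal G\Phi\|_{L^\infty H^s}\leq C\|\Phi\|_{L^1H^s},\qquad\|\mathcal G\Phi\|_{L^1H^{s+\vartheta}}\leq C\ell^{1-\vartheta/2}\|\Phi\|_{L^1H^s}.
\end{equation}
By Lemma \ref{lem:A}, $\mathcal G\A$ has norm at most $C_s\ell^{1/2}$ on $L^1H^s$. So, for small $h$, the equation
\begin{equation}\label{eq:LP}
\tilde\zeta=\mathcal G(F-\A\tilde\zeta)
\end{equation}
has a unique solution in $L^1L^2$. It is linear in $F$, and we split it accordingly as $\tilde\zeta^{\rm sm}+\tilde\zeta^{\rm osc}$.

Taking $\vartheta=3/2$ in \eqref{eq:G}, we obtain
\[
\|\tilde\zeta\|_{L^1H^{s+1/2}}\leq C_s\big(\|F\|_{L^1H^{s-1}}+\|\tilde\zeta\|_{L^1H^s}\big).
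\]
By induction and the first bound in \eqref{eq:G}, with no further smallness of $h$,
\begin{equation}\label{eq:zetaHs}
\|\tilde\zeta\|_{L^\infty H^s}\leq C_s\|F\|_{L^1H^s},\qquad s=0,1,2,\dots
\end{equation}
The same holds for each of the two parts. In particular $\tilde\zeta\in\C^1(I;\C^\infty)$ and $\LL\tilde\zeta=F$.

\textit{Step 2. Smallness after the burst, in weak norms.}
We claim that, for every integer $N\geq0$ and all $h$ small enough in terms of $N$,
\begin{equation}\label{eq:weak}
\|\tilde\zeta\|_{L^1(t',T;H^{-N})}\leq C_N\lambda^{2-N}\sqrt\mu .
\end{equation}
For $\tilde\zeta^{\rm osc}$, this follows from \eqref{eq:Fbounds} and \eqref{eq:LP}, because $\mathcal G\A$ has norm at most $1/2$ on $L^1H^{-N}$ for such $h$.

For the other part, \eqref{eq:Fbounds} and \eqref{eq:zetaHs} give
\[
\|(1-\Pi)\tilde\zeta^{\rm sm}\|_{L^\infty L^2}\leq C_s\ell^{s/2}\sqrt\mu\qquad\text{for every }s\geq0 .
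\]
For $t\geq t'$ we have $\Pi\tilde\zeta^{\rm sm}(t)=\int_t^Te^{(t-\tau)\Delta}\Pi\A\tilde\zeta^{\rm sm}\ud\tau$. This involves $\tilde\zeta^{\rm sm}$ only on $[t',T]$, so
\[
\|\Pi\tilde\zeta^{\rm sm}\|_{L^1(t',T;L^2)}\leq C\ell^{1/2}\|\tilde\zeta^{\rm sm}\|_{L^1(t',T;L^2)}.
\]
After absorption, $\|\tilde\zeta^{\rm sm}\|_{L^1(t',T;L^2)}\leq C_s\ell^{s/2}\sqrt\mu$ for every $s$. Since $\lambda^{-1}$ is comparable to a power of $\ell$, \eqref{eq:weak} follows.

\textit{Step 3. Smallness after the burst, in strong norms.}
On $[t',T]$ we have $(\partial_t-\Delta)\tilde\zeta=-\A\tilde\zeta$. Let $t'\leq a<a+\delta<T$. Multiply by a cut-off which rises from $0$ to $1$ on $[a,a+\delta]$, and apply the forward Duhamel formula and Lemma \ref{lem:A}. This gives, for $s\in\R$,
\[
\|\tilde\zeta\|_{L^1(a+\delta,T;H^{s+1/2})}+\|\tilde\zeta\|_{L^\infty(a+\delta,T;H^{s-1})}\leq C_s\delta^{-1}\|\tilde\zeta\|_{L^1(a,T;H^s)}.
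\]
Starting from \eqref{eq:weak}, we apply this inequality $2N+2d+7$ times, with $\delta=h/(4(2N+2d+7))$. As $\eps\leq h/4$, we get
\begin{equation}\label{eq:strong}
\|\tilde\zeta\|_{L^\infty(T-3h/2,T;H^{d+2})}\leq C_Nh^{-2N-2d-7}\lambda^{2-N}\sqrt\mu .
\end{equation}
Since $\lambda\geq h^{-11}$ and $N$ is arbitrary, the left-hand side is at most $\sqrt\mu$ times a flat function of $h$, uniformly in $(\mu,Y)$.

\textit{Step 4. Truncation.}
Let $\theta\in\C_c^\infty((T-2\ell,T-h);[0,1])$ equal $1$ on $[T-\ell,T-3h/2]$, with $|\theta'|\leq C/h$. Set $\zeta:=\theta\tilde\zeta$. By \eqref{eq:Fbounds}, \eqref{eq:zetaHs} and \eqref{eq:param},
\[
\|\tilde\zeta\|_{L^\infty H^{d+3}}\leq C\eps^{1/2}\lambda^{d+5}\sqrt\mu\leq Ch\eps^{1/4}\sqrt\mu .
\]
For $t_*\leq t\leq t^0$ we have $F=-\A z$ and $z(t)=0$, whence
\[
\|F(t)\|_{H^{d+1}}\leq C\|z\|_{L^1H^{d+2}}\leq C\eps^{1/4}\sqrt\mu .
\]
Together with $\partial_t\tilde\zeta=\Delta\tilde\zeta-\A\tilde\zeta+F$, Lemma \ref{lem:A} and the Sobolev embedding, these bounds give \eqref{eq:zeta} and the first line of \eqref{eq:E}.

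For $t\geq T-\ell$ we have $(1-\theta)F=0$, and therefore
\[
\E=\LL((1-\theta)\tilde\zeta)=-\theta'\tilde\zeta-(1-\theta)\A\tilde\zeta+\A((1-\theta)\tilde\zeta).
\]
This involves $\tilde\zeta$ only on $[T-3h/2,T]$, so \eqref{eq:strong} gives the second line of \eqref{eq:E}. Finally, $F$ and $\zeta$ vanish on $[T-h,T]$, and hence so does $\E$.
\end{proof}

\section{Fixed-point argument}\label{sec:fixed}

\subsection{Time steps and amplitudes}
Let $n_0$ be a large integer and $\bar h:=T/(n_0+2)$. No constant below depends on $n_0$. Set
\[
(h_n,t_n):=\begin{cases}(\bar h,\ n\bar h),&0\leq n\leq n_0,\\ (2^{n_0-n}\bar h,\ T-2^{n_0-n+1}\bar h),&n\geq n_0.\end{cases}
\]
The intervals $I_n:=[t_n,t_{n+1}]$ have length $h_n$ and cover $[0,T)$. Let $\lambda_n,\eps_n,R_n$ be given by \eqref{eq:param} with $h=h_n$. By Propositions \ref{prop:ref}(c) and \ref{prop:corr}, the function
\[
\nu_1(h):=\sup_{[T-2h,T]}|\mathcal R|_0+(\nu(h)/h)^2
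\]
is flat.

\begin{lemma}\label{lem:mu}
For $\bar h$ small, there is a non-increasing sequence $\mu_n\in(0,h_n^{1/4}]$, with $\mu_n=\bar h^{1/4}$ for $n\leq n_0$, such that:
\begin{enumerate}
\item[(a)] $\mu_{n+1}\geq h_n^{1/16}\mu_n$ for all $n$, and $\mu_n\geq\nu_1(h_n)$ for $n\geq n_0$;
\item[(b)] $\sqrt{\mu_m}\leq\mu_n$ whenever $m\geq n\geq n_0$ and $h_m^{1/4}\leq2h_n$;
\item[(c)] $\mu_n=O(h_n^N)$ as $n\to\infty$, for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $N$ admissible at step $n$ if $2^N\leq h_n^{-1/32}$ and $\nu_1(h)\leq h^N$ for all $h\leq h_n$. Every $N$ is admissible from some step on, and $1/4$ is admissible at step $n_0$ if $\bar h$ is small. Put $N_n:=1/4$ for $n\leq n_0$. For $n\geq n_0$, put $N_{n+1}:=N_n+1/32$ if this number is admissible at step $n$, and $N_{n+1}:=N_n$ otherwise. Then $N_n\to\infty$, and $N_{n+1}$ is admissible at step $n$.

Take $\mu_n:=h_n^{N_n}$, so that (c) holds. For $n\geq n_0$ we have $\mu_{n+1}=2^{-N_{n+1}}h_n^{N_{n+1}}\geq h_n^{1/16}\mu_n$, and (a) follows. In case (b), $\sqrt{\mu_m}\leq h_m^{N_n/2}\leq(2h_n)^{2N_n}\leq h_n^{N_n}$.
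\end{proof}

\subsection{Definition of the operator}
In the Fr\'echet space $\prod_{n\geq0}\C^0(I_n;\C^1(\T^d;\R^d))$, consider the closed convex set
\[
\K:=\Big\{y=(y_n):\ \div y_n=0,\ \ \sup_{I_n}|y_n|_1\leq3\mu_n,\ \ |y_n(t_{n+1})|_1\leq\mu_{n+1}\Big\}.
\]
We view $y$ as a function on $[0,T)$ which may jump at the times $t_n$.

Let $y\in\K$. For $n\geq1$, set $Y_n:=y_{n-1}(t_n)$, and let $z_n,b_n,q_n,g_n,B_n$ be given by the burst with parameters $(h_n,t_n,\mu_n,Y_n)$. We extend $q_n$ by zero before $t_n$. For $n=0$ all these objects, and $Y_0$, are zero. For $n\geq n_0$, let $F_n,\zeta_n,\E_n$ be as in Section \ref{sec:corr}. Define
\begin{gather*}
z:=\sum_nz_n,\qquad q:=\sum_nq_n,\qquad\zeta:=\sum_{n\geq n_0}\zeta_n,\\
Z:=z+\zeta,\qquad w:=Z+q+y,\qquad u:=\ub+w .
\end{gather*}
On $I_n$ we have $z=z_n$ and $q=q_n$, and only the $\zeta_m$ with $m\geq n$ can be non-zero. For $m\geq n_0$ the $\eps_m$ decrease geometrically, so \eqref{eq:zeta} gives
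\begin{equation}\label{eq:zetasum}
|\zeta|_2\leq C\eps_n^{1/4}\sqrt{\mu_n}\quad\text{on }I_n .
\end{equation}
With Proposition \ref{prop:burst}(b), it follows that
\begin{equation}\label{eq:w}
\sup_{I_n}|w|_0\leq C\eps_n^{-1/2}\sqrt{\mu_n},\qquad\int_{I_n}|w|_1\leq Ch_n^{5/4}.
\end{equation}
So for small $\bar h$ we have $u\in\mathcal U$, and $|u|_0\leq\sqrt{R_n}$ on $I_n$. Thus $D(u)$ is defined and Proposition \ref{prop:burst}(c),(d) applies.

We define $\V[y]=(\tilde y_n)$ by
\begin{equation}\label{eq:V}
\tilde y_n(t):=e^{(t-t_n)\Delta}\big(Y_n-q_n(t_n)\big)+\int_{t_n}^te^{(t-\tau)\Delta}\PP\,\Xi_n(\tau)\ud\tau,\qquad t\in I_n,
\end{equation}
where
\[
\Xi_n:=D(u)+B_n(u)-u\cdot\nabla u-(\partial_t-\Delta)(\ub+Z+q_n)\quad\text{on }I_n .
\]

\subsection{Estimate of the source term}
For a field $\Phi$ on $I_n\times\T^d$, put
\[
[\Phi]:=\sup_{t\in I_n}\Big|\int_{t_n}^te^{(t-\tau)\Delta}\PP\Phi(\tau)\ud\tau\Big|_1 .
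\]

\begin{lemma}\label{lem:source}
For all $y\in\K$ and $n\geq0$, we have $[\Xi_n]\leq Ch_n^{1/8}\mu_n$.
\end{lemma}

\begin{proof}
We drop the index $n$ from $h,\lambda,\eps,\mu,b,B$. By \eqref{eq:heat},
\begin{equation}\label{eq:N1}
[\Phi]\leq Ch^{1/2}\sup|\Phi|_0 .
\end{equation}
If $\Phi$ vanishes for $t\geq t_n+\eps$, as is the case when it contains a factor $z$ or $q$, then also
\begin{align}
[\Phi]&\leq C\eps^{1/2}\sup|\Phi|_0,\label{eq:N2}\\
[\Phi]&\leq C\eps^{3/4}\sup|\Phi|_1.\label{eq:N3}
\end{align}
By Proposition \ref{prop:burst}(a), $\PP\,\Xi_n=\PP(\Xi^1+\Xi^2)$, with
\begin{align*}
\Xi^1&:=\Delta q-\ub\cdot\nabla(q+y)-(q+y)\cdot\nabla\ub-(w\cdot\nabla w-z\cdot\nabla z),\\
\Xi^2&:=D(u)+B(u)-b-(\partial_t\ub-\Delta\ub+\ub\cdot\nabla\ub)\\
&\qquad+\Delta z-(\partial_t-\Delta)\zeta-\ub\cdot\nabla Z-Z\cdot\nabla\ub .
\end{align*}
We use Proposition \ref{prop:burst}(b), \eqref{eq:zetasum}, $|y|_1\leq3\mu$ and $\eps^{1/4}\lambda^{10}\leq h$ throughout.

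\textit{Step 1. The term $\Xi^1$.} We expand $w\cdot\nabla w$ and group the terms.
\begin{itemize}
\item The terms containing neither $z$ nor $q$ are $O(\mu)$. By \eqref{eq:N1} they contribute $Ch^{1/2}\mu$.
\item The terms containing $q$ but not $z$ are $O(\lambda^{10}\mu)$. By \eqref{eq:N2} they contribute $Ch\mu$.
\item By \eqref{eq:N2}, $[z\cdot\nabla y]\leq C\mu^{3/2}\leq Ch^{1/8}\mu$, and $[z\cdot\nabla\zeta+\zeta\cdot\nabla z]\leq C\eps^{1/4}\lambda^2\mu$.
\item By \eqref{eq:N3}, $[y\cdot\nabla z+z\cdot\nabla q+q\cdot\nabla z]\leq C\eps^{1/4}\lambda^8\mu$.
\end{itemize}
Hence $[\Xi^1]\leq Ch^{1/8}\mu$.

\textit{Step 2. The term $\Xi^2$ for $n<n_0$.} Here $\mu=h^{1/4}$. The terms containing $z$ are
\[
\Delta z-\rho^uz-\ub\cdot\nabla z-z\cdot\nabla\ub .
\]
They occur only for $t\geq h$, where $|\ub|_2\leq Ch^{-1/2}$. By \eqref{eq:moments} and \eqref{eq:N3}, they contribute at most $C\eps^{1/4}\lambda^4h^{-1/2}\leq Ch$. By \eqref{eq:N2}, $[\rho^uq]\leq Ch$. All the other terms are bounded in $\C^0$, by \eqref{eq:moments}, Propositions \ref{prop:ref}(a) and \ref{prop:burst}(c), and \eqref{eq:zeta}. Hence $[\Xi^2]\leq Ch^{1/2}=Ch^{1/4}\mu$.

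\textit{Step 3. The term $\Xi^2$ for $n\geq n_0$.} The fields $F_m$ and $\LL\zeta_m$ vanish on $I_n$ when $m<n$. So the definitions of $\mathcal R$, $\A$ and $F_m$ give
\begin{equation}\label{eq:Xi2}
\PP\,\Xi^2=-\mathcal R+\sum_{m\geq n}\E_m+\PP\big(B(u)-B(\ub)\big)+\PP\big(D(u)-D(\ub)-D'Z\big).
\end{equation}

By Lemma \ref{lem:mu}(a), $|\mathcal R|_0\leq\mu$ on $I_n$.

Let $t\in I_n$ and $m\geq n$. If $t\geq T-h_m^{1/4}$, then \eqref{eq:E} and Lemma \ref{lem:mu}(a) give $|\E_m(t)|_0\leq h_m\mu_m$. Otherwise $h_m^{1/4}<T-t\leq2h_n$, and \eqref{eq:E} and Lemma \ref{lem:mu}(b) give $|\E_m(t)|_0\leq C\eps_m^{1/4}\mu_n$. In all cases $\sum_{m\geq n}|\E_m(t)|_0\leq C\mu$.

By Proposition \ref{prop:burst}(d) and \eqref{eq:w}, $|B(u)-B(\ub)|_0\leq C\mu$.

For the last term of \eqref{eq:Xi2}, we write
\begin{multline*}
D(u)-D(\ub)-D'Z=(j^u-j^{\ub}-j'Z)-(\rho^u-\rho^{\ub}-\rho'Z)\,\ub\\
-\rho^u(q+y)-(\rho^u-\rho^{\ub})(z+\zeta).
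\end{multline*}
Summing over the intervals $I_m$ with $m\geq n$, we have
\[
\int_{t_n}^T|Z|_2\leq Ch\sqrt\mu,\qquad\int_{t_n}^T|q+y|_0\leq Ch\mu .
\]
By \eqref{eq:taylor}, the first two terms are $O(\mu)$. By \eqref{eq:taylor} with its first increment equal to zero, $|\rho^u-\rho^{\ub}|_0\leq C\int_{t_n}^T|w|_0\leq Ch\sqrt\mu$. Hence $\rho^uy$ and $(\rho^u-\rho^{\ub})\zeta$ are $O(\mu)$, while \eqref{eq:N2} gives $[\rho^uq]+[(\rho^u-\rho^{\ub})z]\leq Ch\mu$.

Applying \eqref{eq:N1} to all the terms of size $O(\mu)$, we conclude that $[\Xi^2]\leq Ch^{1/2}\mu$.
\end{proof}

\subsection{Existence of a fixed point}

\begin{proposition}\label{prop:fixed}
If $n_0$ is large enough, $\V$ has a fixed point in $\K$.
\end{proposition}

\begin{proof}
\textit{Invariance.} By Proposition \ref{prop:burst}(a),
\[
Y_n-q_n(t_n)=(1-e^{h_n^2\Delta})Y_n+O(h_n\mu_n)\quad\text{in }\C^1 .
\]
The heat semigroup is a contraction of $\C^1$, and
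\[
|e^{h\Delta}(1-e^{h^2\Delta})Y|_1\leq h^2|\Delta e^{h\Delta}Y|_1\leq Ch|Y|_1 .
\]
So Lemmas \ref{lem:source} and \ref{lem:mu}(a) give, for small $\bar h$,
\[
\sup_{I_n}|\tilde y_n|_1\leq(2+Ch_n^{1/8})\mu_n\leq3\mu_n,\qquad|\tilde y_n(t_{n+1})|_1\leq Ch_n^{1/8}\mu_n\leq\mu_{n+1}.
\]
Hence $\V(\K)\subset\K$. We fix such an $n_0$.

\textit{Continuity.} Each burst and each $\zeta_n$ depends continuously on $Y_n$. By \eqref{eq:zeta}, the series defining $\zeta$ and $\partial_t\zeta$ converge on each $I_n$, in $\C^2$ and $\C^0$ respectively, uniformly in $y\in\K$. So $y\mapsto u$ is continuous with values in $\C^0(I_n;\C^1)$ for each $n$. By \eqref{eq:w}, it is also continuous with values in $L^1(0,T;\C^1)$. The continuity of $u\mapsto m^u$, formula \eqref{eq:beam} and Lemma \ref{lem:char}(b) then show that $y\mapsto\Xi_n$ is continuous with values in $\C^0(I_n\times\T^d)$. By \eqref{eq:heat}, $\V$ is continuous.

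\textit{Compactness.} For fixed $n$, $\Xi_n$ is bounded in $\C^0$ and $q_n(t_n)$ is bounded in $\C^2$, uniformly on $\K$. By \eqref{eq:heat}, there are constants $M_n$ such that $|\tilde y_n(t_{n+1})|_{3/2}\leq M_n$ for all $y\in\K$. The set
\[
\K':=\{y\in\K:\ |y_n(t_{n+1})|_{3/2}\leq M_n\text{ for all }n\}
\]
is closed, convex, non-empty and invariant under $\V$. For $y\in\K'$, \eqref{eq:V} and \eqref{eq:heat} show that $\tilde y_n$ is bounded in $L^\infty(I_n;\C^{3/2})$ and equicontinuous with values in $\C^1$. By the theorems of Ascoli and Tychonoff, $\V(\K')$ is relatively compact. The Schauder-Tychonoff theorem gives a fixed point.
\end{proof}

\section{Proof of Theorems \ref{thm:smooth} and \ref{thm:rough}. Controllability}\label{sec:control}

Let $y$ be a fixed point, and let $u=\ub+w$ be the associated field.

\vspace{0.5em}
\textit{Step 1. The fluid.}
By \eqref{eq:V}, $y_n(t_n)+q_n(t_n)=y_{n-1}(t_n)$ for $n\geq1$, and $y_0(0)=0$. So the jumps of $y$ and $q$ cancel, and $w(0)=0$. On $I_n$,
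\[
|w|_1\leq C\eps_n^{-1/2}\lambda_n^2\sqrt{\mu_n},
\]
which tends to $0$ by Lemma \ref{lem:mu}(c). Therefore $u\in\C^0([0,T];\C^1)$, with $u(0)=u_0$ and $u(T)=u_1$. By the definition of $\Xi_n$ and the continuity of $u$,
\begin{equation}\label{eq:NSfinal}
\partial_tu-\Delta u+\PP(u\cdot\nabla u)=\PP\Big(D(u)+\sum_nB_n(u)\Big)\quad\text{on }(0,T)\times\T^d .
\end{equation}

\textit{Step 2. The particles.}
Set $g^{[l]}:=\sum_ng_n^{[l]}$, whose terms have disjoint supports in time, and
\[
f:=f^u+g^{[0]},\qquad G:=\chi\sigma\kappa'(\Theta)(f_0^u-f_1^u)+\sigma g^{[1]} .
\]
Suppose that $u\in\C^0([0,T];\C^k)$, which we know for $k=1$. Differentiating \eqref{eq:beam}, and using Lemma \ref{lem:char}(a), the support property of Lemma \ref{lem:beam} and the bound on $\sum_\iota|c_\iota|$, we find
\begin{equation}\label{eq:gflat}
\sup_{Q_T}\,\jv^N\big|\partial_{x,v}^\beta\,g_n^{[l]}\big|\leq C\sqrt{\mu_n}\,R_n^{C},\qquad|\beta|\leq k,
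\end{equation}
with $C$ depending on $k,l,N$ but not on $n$. Since $R_n$ is comparable to a fixed power of $1/h_n$, Lemma \ref{lem:mu}(c) shows that the right-hand side is $O((T-t_n)^{N'})$ for every $N'$.

Take $k=1$. By \eqref{eq:gflat} and \eqref{eq:beamsource}, each $g^{[l]}$ extends to a function of class $\C^1$ on $Q_T$, rapidly decreasing in $v$, which vanishes at $t=0$ and $t=T$. By \eqref{eq:fu} and Lemma \ref{lem:char}(a), $f^u\in\C^1(Q_T)$ and $\jv^{\gamma+2}f^u$ is bounded. Hence $f$ has the regularity required in Definition \ref{def:strong}, with $f(0)=f_0$ and $f(T)=f_1$.

By \eqref{eq:Gu} and \eqref{eq:beamsource}, $\Tr_uf=G$. This control is continuous and vanishes for $x\notin\supp\sigma$. The right-hand side of \eqref{eq:NSfinal} is $\PP(j_f-\rho_fu)$. As $j_f-\rho_fu$ and $u\cdot\nabla u$ are bounded, $u\in L^2(0,T;H^2)$. So $(f,u)$ is a strong solution of \eqref{eq:VNS} satisfying \eqref{eq:target}. If $f_0,f_1\geq0$, then $f^u\geq0$ and $g_n\geq0$, so $f\geq0$. This proves the existence part of Theorem \ref{thm:rough}.

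\vspace{0.5em}
\textit{Step 3. Smoothness.}
Assume now that $(f_0,u_0)$ is a smooth state, and that $u\in\C^0([0,T];\C^k)$ for some $k\geq1$. By Lemma \ref{lem:char}(a) and \eqref{eq:gflat}, the $(x,v)$-derivatives of $f$ of order at most $k$ decrease rapidly in $v$, uniformly in $t$. So $j_f-\rho_fu\in L^\infty(0,T;\C^k)$.

Since $u\cdot\nabla u\in L^\infty(0,T;\C^{k-1})$, Duhamel's formula and \eqref{eq:heat} give $u\in L^\infty(0,T;\C^{k+1/2})$. Then $u\cdot\nabla u\in L^\infty(0,T;\C^{k-1/2})$, and the same argument gives $u\in L^\infty(0,T;\C^{k+5/4})$. By interpolation, $u\in\C^0([0,T];\C^{k+1})$.

By induction, $u\in\C^0([0,T];\C^\infty)$. Consequently $f_0^u$, $f_1^u$ and all the $g^{[l]}$ belong to $\C^0([0,T];\Sch)$, and all $(x,v)$-derivatives of $\Theta$ are bounded. Time derivatives of every order are now obtained by induction from \eqref{eq:NSfinal}, from \eqref{eq:beamsource}, and from the transport equations
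\[
\Tr_uf_0^u=\Tr_uf_1^u=0,\qquad(\Tr_u+d)\Theta=\chi\sigma .
\]
Hence $u\in\C^\infty([0,T]\times\T^d)$ and $f,G\in\C^\infty([0,T];\Sch)$. This proves the existence part of Theorem \ref{thm:smooth}.\qed

\section{Proof of Theorems \ref{thm:smooth} and \ref{thm:rough}. Uniqueness}\label{sec:unique}

\begin{proposition}
For given $(f_0,u_0)$ and $G$, system \eqref{eq:VNS} has at most one strong solution.
\end{proposition}

\begin{proof}
Let $(f,u)$ and $(f',u')$ be two strong solutions. Their difference $(g,w)$ satisfies $\Tr_ug=-\div_v(wf')$ and $g(0)=0$.

Fix $t$ and $\phi\in\C^\infty(\T^d)$. Let $P(v)$ be $1$ or a coordinate of $v$, and put
\[
\Phi(\tau,x,v):=\phi(X(t,\tau,x,v))\,P(V(t,\tau,x,v)),
\]
with the characteristics of $u$. The function $\Phi$ is constant along characteristics. By Lemma \ref{lem:char}(a), $|\nabla_v\Phi|\leq C\jv(|\phi|+|\nabla\phi|)(X)$. We test the equation for $g$ against $\Phi$, which the decay of $f$ and $f'$ allows, and obtain
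\[
\iint g(t)\,\phi P\ud x\ud v=\int_0^t\!\!\iint f'\,w\cdot\nabla_v\Phi\ud x\ud v\ud\tau .
\]
We apply the Cauchy-Schwarz inequality with the integrable weight $\jv^{-\gamma-1}$, and change variables $(x,v)\mapsto(X,V)$ in the factor containing $\phi$. The Jacobian is $e^{-d(t-\tau)}$. The right-hand side is then at most $C\|\phi\|_{H^1}\int_0^t\|w\|_{L^2}$, so
\[
\|j_g(t)\|_{H^{-1}}+\|\rho_g(t)\|_{H^{-1}}\leq C\int_0^t\|w\|_{L^2}\ud\tau .
\]

The difference of the drags is $j_g-\rho_gu-\rho_{f'}w$. The fields $u,u'$ are bounded in $\C^1$, and $\rho_{f'}$ is bounded. The energy estimate for $w$ therefore gives
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2+\|\nabla w\|_{L^2}^2\leq C\|w\|_{L^2}^2+C\int_0^t\|w\|_{L^2}^2\ud\tau .
\]
By Gronwall's lemma $w=0$. Then $\Tr_ug=0$, and so $g=0$.
\end{proof}

\section{Perspectives and comments}\label{sec:comments}

The use of arbitrarily fast particles cannot be avoided. Let $d=2$ or $3$ and $f_1=0$, and suppose that a smooth controlled solution has bounded support in $v$. On any compact set disjoint from $\overline\omega$, $f$ vanishes for $t$ close to $T$, by finite speed of propagation. Continue $u$ for a short time past $T$ as a free Navier-Stokes flow. The interior analyticity of unforced solutions \cite{Kahane} then shows that $u_1$ is analytic outside $\overline\omega$. The same argument applies to the Navier-Stokes equations with a force supported in $\omega$.

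The Cauchy theory of \eqref{eq:VNS} is never used, because the solution and the control are built together. This is why the dimension plays no role.

Some questions remain open. We need a smooth target, and we do not know whether every state of finite regularity can be reached by a strong solution. We give no estimate of the cost of the control. Finally, the sweeping flow and the beams rely on the geometry of the flat torus, and a domain with walls would need further ideas.

\appendix

\section{Review of the Stokes semigroup}\label{app}

For $0\leq a<b$ and $0<t\leq T$,
\begin{equation}\label{eq:heat}
|e^{t\Delta}\PP F|_b\leq C\,t^{-(b-a)/2}\,|F|_a .
\end{equation}
Indeed, let $\Delta_j$, $j\geq0$, be the Littlewood-Paley blocks of the non-zero frequencies. By \cite[Lemmas 2.1, 2.2 and 2.4]{BCD}, applied to periodic functions,
\[
|\Delta_je^{t\Delta}\PP F|_b\leq C\,2^{j(b-a)}e^{-ct4^j}|F|_a .
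\]
Summing over $j$ and adding the mean gives \eqref{eq:heat}. The bounds \eqref{eq:N1} and \eqref{eq:N2} use $(a,b)=(0,1)$, and \eqref{eq:N3} uses $(a,b)=(1/2,1)$.

\end{document}
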